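\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title[Elliptic surfaces by tunnels]
{Elliptic surfaces by tunnel number one knots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that every elliptic surface $E(n)_{p,q}$ can be built by attaching
its $2$-handles one at a time along knots of tunnel number at most one, with
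every level of Heegaard genus at most two. Tunnel number zero is known to
yield only standard manifolds, so this determines where exotic smooth
structures first appear in Aranda's thin position for $4$-manifolds. For
$n\geq 2$, and in particular for the $K3$ surface, genus two is the least
possible.
\end{abstract}

\maketitle

\section*{Introduction}

A handle decomposition presents a closed $4$-manifold as a sequence of
$3$-manifolds, each obtained from the last by a surgery. One measure of its
complexity is the largest Heegaard genus in the sequence. A finer one is the
largest tunnel number of the knots on which the surgeries are done. It is
natural to ask how large these must be before the smooth structure can be
exotic.

R.~Aranda~\cite{Aranda} used the tunnel numbers to define the width of a
$4$-manifold, modeled on the thin position of M.~Scharlemann and
A.~Thompson~\cite{ST}. He settled the first case, in which the knots have
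tunnel number zero. The closed simply connected manifolds that arise are
connected sums of copies of $\CP$, $\CPbar$, and $S^2\times S^2$. From the
other direction, G.~Islambouli and P.~Naylor~\cite{IN} found genus-$3$
multisections of the elliptic surfaces $E(n)_{p,q}$. These give handle
decompositions with knots of tunnel number at most two and levels of genus at
most three, and so exotic structures do occur at tunnel number two.

This leaves the case of tunnel number one, where the levels have genus at
most two. There is some reason to expect rigidity here. J.~Meier and
A.~Zupan~\cite{MZ} proved that trisections of genus two are standard, and
Scharlemann and Thompson showed that $3$-manifolds of correspondingly small
width are $2$-fold branched covers of very simple manifolds.

In this paper we show that exotic structures are already plentiful at tunnel
number one. Every $E(n)_{p,q}$ has a handle decomposition whose $2$-handles
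are all attached along knots of tunnel number at most one
(Theorem~\ref{thm:main}). This lowers the bound that comes from~\cite{IN} to
its least possible value. It follows that every simply connected complex
surface not of general type has such a decomposition, and that infinitely many
homeomorphism types each carry infinitely many smooth structures that do. For
simply connected $E(n)_{p,q}$ with $n\geq 2$ we also show that no
decomposition with connected levels has all its levels of genus less than two.

Here is a description of the decompositions. Sweep across the base of an
elliptic fibration from one multiple fiber to the other. Away from the two
ends the levels are torus bundles, and crossing a singular fiber is a surgery
on its vanishing cycle. That curve has tunnel number at most one whenever the
surgery changes the trace of the monodromy by exactly~$1$. A given vanishing
cycle can only push the trace in one direction. But when the trace is $3$ or
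$-3$ there is a second curve that pushes it back, and so the trace can be made
to oscillate between these two values for as long as we like. At each end, a
multiple fiber and two singular fibers together are built from a $1$-handle
and two $2$-handles, and these also turn out to have tunnel number at most one.

Section~\ref{sec:narrow} fixes terminology. The tunnels are found in
Section~\ref{sec:bundles}, the vanishing cycles are chosen in
Section~\ref{sec:cycles}, and the ends are treated in
Section~\ref{sec:multiple}. Section~\ref{sec:construction} assembles the
pieces, and Section~\ref{sec:K3} works out the $K3$ surface explicitly. The
lower bounds are in Section~\ref{sec:lower}. Our decompositions are not
multisections, and we do not decide whether an exotic manifold can have a
multisection of genus two. Section~\ref{sec:multisections} explains the
difference. For background on elliptic surfaces and Lefschetz fibrations we
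refer to Chapters~3 and~8 of~\cite{GS}.

\section{Narrow decompositions}
\label{sec:narrow}

All manifolds are smooth, compact, and oriented. A knot $K$ in a closed
$3$-manifold $Y$ has \textit{tunnel number at most one} when there is an arc,
meeting $K$ in its endpoints, whose union with $K$ has a handlebody as its
exterior. Equivalently, the exterior of $K$ has a Heegaard splitting of
genus~$2$. In that case $Y$, and every manifold obtained by Dehn surgery on
$K$, has Heegaard genus at most~$2$.

We consider handle decompositions of closed connected $4$-manifolds that have
one $0$-handle and one $4$-handle, and in which the handles are attached one
at a time. The \textit{levels} are the boundaries of the successive partial
unions. They are the regular level sets of an associated Morse function.

\begin{definition}
A handle decomposition is \textit{narrow} when each level is connected and has
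Heegaard genus at most~$2$, and each $2$-handle is attached along a knot of
tunnel number at most one in the preceding level.
\end{definition}

The attaching circle and the belt circle of a $2$-handle have the same
exterior. So we may test the tunnel number on either of them, and a narrow
decomposition remains narrow when turned upside down. Narrow decompositions of
two manifolds give one of their connected sum, by discarding the $4$-handle of
the first and the $0$-handle of the second. The usual decompositions of $\CP$,
$\CPbar$, and $S^2\times S^2$ are narrow.

To define width, Aranda~\cite[Section~3.1]{Aranda} divides a decomposition
into stages, each consisting of some $1$-handles, then some $2$-handles, then
some $3$-handles. Suppose that the level $Y$ reached after the $1$-handles of a
stage is connected. The stage is assigned the number $2t+1$ if its $2$-handles
are attached along a link of tunnel number~$t$. If it has no $2$-handles, it
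is assigned $\max\{2g-1,0\}$, where $g$ is the Heegaard genus of~$Y$. The
\textit{width} of the $4$-manifold is the least multiset of such numbers, where
multisets are arranged in decreasing order and compared lexicographically.
Making each handle its own stage shows that \textit{if $X$ has a narrow
decomposition, then every entry of its width is at most~$3$.}

\section{Tunnels in torus bundles}
\label{sec:bundles}

All but two of the tunnels that we need come from a single observation about
the $3$-torus $T^3=\R^3/\Z^3$. Call a circle in $T^3$ \textit{straight} when
it is the image of a line in $\R^3$. A straight circle has a preferred
framing, given by any constant normal vector field, and every flat torus
containing the circle induces this framing. Surgery coefficients will always
be measured against it.

\begin{lemma}\label{lem:open_book}
Let $y\colon T^3\to\R/\Z$ be a linear fibration with connected fibers, and let
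$a$ be a straight circle that meets each fiber once. Let $c_1,\ldots,c_k$ and
$K$ be straight circles disjoint from $a$ and lying in distinct fibers of~$y$.
Let $Y$ be obtained by an integral surgery on $a$ and surgeries with
coefficients $\pm1$ on the $c_i$. Then $K$ has tunnel number at most one
in~$Y$.
\end{lemma}

\begin{proof}
The map $y$ fibers the exterior of $a$ by once-punctured tori, whose boundaries
are meridians of~$a$. Since the surgery on $a$ is integral, these boundaries
are longitudes of the solid torus that is glued in. So that surgery produces an
open book whose page $S$ is a once-punctured torus. Each $c_i$ lies in a page,
and its preferred framing is the page framing. Surgery on it therefore only
composes the monodromy with a Dehn twist. Thus $Y$ is also an open book with
page $S$, and $K$ is a nonseparating curve in one of its pages.

That page is a regular neighborhood, in itself, of the union of $K$ and an
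arc. The complement in $Y$ of a regular neighborhood of the page is
homeomorphic to $S\times I$, which is a handlebody.
\end{proof}

We now translate this into the language of monodromies.

\begin{notation}
Let $F=\R^2/\Z^2$, and let $\langle\ ,\ \rangle$ be the intersection form on
$H_1(F)=\Z^2$. We identify a primitive vector $v$ with the corresponding
simple closed curve, and write
\[T_v(z)=z+\langle v,z\rangle v\]
for the right-handed Dehn twist about it. For $\phi\in\SL_2(\Z)$, let
$M_\phi=F\times[0,1]/(z,1)\sim(\phi z,0)$, and define the quadratic form
\[Q_\phi(v)=\langle v,\phi v\rangle\ .\]
\end{notation}

That the bundles in the next proposition have genus two is
classical, see~\cite{TO} and~\cite{CS}.

\begin{proposition}\label{prop:fiber_curve}
If $Q_\phi(v)=\pm1$, then $v\times\{0\}$ has tunnel number at most one
in~$M_\phi$.
\end{proposition}

\begin{proof}
Put $w=\phi v-v$ and $\epsilon=\langle w,v\rangle=-Q_\phi(v)=\pm1$. Then $w$ is
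primitive and $T_w^{\epsilon}(v)=v+w=\phi v$. So $T_w^{-\epsilon}\phi$ fixes
$v$, and
\[\phi=T_w^{\epsilon}\,T_v^{k}\]
for some integer~$k$. Consequently $M_\phi$ is obtained from $F\times S^1$ by
surgeries with coefficients $\pm1$ on one copy of $w$ and $|k|$ copies of $v$.
These lie in distinct tori $F\times\{s\}$, and our knot is a copy of $v$ in yet
another such torus.

Define $y(z,s)=\langle v,z\rangle\in\R/\Z$. The copy of $w$ meets each fiber of
$y$ once. Each copy of $v$ lies in a fiber of $y$, and after translating them
within their tori $F\times\{s\}$ we may assume that these fibers are distinct.
Lemma~\ref{lem:open_book} now applies.
\end{proof}

\section{The vanishing cycles}
\label{sec:cycles}

We need a factorization of the identity in which
Proposition~\ref{prop:fiber_curve} applies at every step but the first and the
last. Three formulas govern the choice:
\begin{gather}
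\tr(T_v\phi)=\tr(\phi)+Q_\phi(v)\ ,\label{eq:trace}\\
Q_{T_v\phi}(v)=Q_\phi(v)\ ,\label{eq:repeat}\\
Q_{T_u^k}(v)=-k\langle u,v\rangle^2\ .\label{eq:parabolic}
\end{gather}
The first holds because $T_v\phi-\phi$ is the rank-one map
$z\mapsto\langle v,\phi z\rangle v$. The other two are immediate from the
definition of~$T_v$. By~\eqref{eq:trace} and~\eqref{eq:repeat}, if
$Q_\phi(v)=\pm1$ then we may twist about $v$ repeatedly, and each twist changes
the trace by that same~$\pm1$. The next lemma allows us to turn around.

\begin{lemma}\label{lem:turn}
If $\tr(\phi)=\pm3$, then $Q_\phi$ takes both of the values $1$ and $-1$.
\end{lemma}

\begin{proof}
The discriminant of $Q_\phi$ is $\tr(\phi)^2-4=5$. Every integral binary
quadratic form of discriminant $5$ is equivalent to $x^2+xy-y^2$, which takes
the value $1$ at $(1,0)$ and the value $-1$ at $(0,1)$.
\end{proof}

\begin{proposition}\label{prop:factorization}
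For each $n\geq1$ there are primitive vectors $v_1,\ldots,v_{12n}$ such that,
writing $\phi_j=T_{v_j}\cdots T_{v_1}$,
\begin{enumerate}
\item[(a)] $\phi_{12n}$ is the identity,
\item[(b)] $Q_{\phi_{j-1}}(v_j)=\pm1$ for $2\leq j\leq 12n-1$, and
\item[(c)] $\langle v_1,v_2\rangle=\pm1$ and
$\langle v_{12n-1},v_{12n}\rangle=\pm1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $v_1=(1,0)$ and $v_2=\cdots=v_6=(0,1)$. We have $\tr(\phi_1)=2$, and
$Q_{\phi_1}(v_2)=-1$ by~\eqref{eq:parabolic}. So (b) holds for $2\leq j\leq6$,
and $\tr(\phi_6)=-3$.

Next come $2n-2$ blocks, each consisting of six equal vectors. At the start of
a block the current product $\phi$ has trace $\pm3$. By Lemma~\ref{lem:turn}
there is a vector $v$, necessarily primitive, with $Q_\phi(v)=\mp1$. Six twists
about $v$ satisfy (b) and change the trace to $\mp3$. The number of blocks is
even, so $\tr(\phi_{12n-6})=-3$.

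Finally, choose $v$ with $Q_{\phi_{12n-6}}(v)=1$, and let
$v_{12n-5}=\cdots=v_{12n-1}=v$. Again (b) holds, and $\phi_{12n-1}$ has
trace~$2$. So $\phi_{12n-1}=T_u^k$ for some primitive $u$ and some integer~$k$.
By~\eqref{eq:repeat} and~\eqref{eq:parabolic},
\[1=Q_{\phi_{12n-1}}(v)=-k\langle u,v\rangle^2\ .\]
Therefore $k=-1$ and $\langle u,v\rangle=\pm1$. Taking $v_{12n}=u$ gives (a)
and~(c).
\end{proof}

\section{The multiple fiber}
\label{sec:multiple}

A \textit{cusp neighborhood} is the total space of a genus-$1$ Lefschetz
fibration over a disk with two vanishing cycles that meet once. It is obtained
from $F\times D^2$ by attaching two $2$-handles with framing $-1$, along the
vanishing cycles placed in distinct fibers of $F\times\partial D^2$.

A \textit{logarithmic transformation} removes $F\times D^2$ and glues in
$T\times D^2$, where $T$ is a torus. Its multiplicity is the absolute value of
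the degree with which a meridian of $T$ maps to the circle $\partial D^2$ of
the base. R.~Gompf~\cite{Gompf} proved that in a cusp neighborhood the result
depends only on the multiplicity, up to diffeomorphism relative to the
boundary (see also~\cite[Section~8.3]{GS}). We write $Z_p$ for the result when
the multiplicity is $p\geq1$, and we are free to choose a convenient gluing.

Handle diagrams of $Z_p$ appear in~\cite{Gompf} and in the work of
R.~Fintushel and R.~Stern~\cite{FSblowdown}, where a rational homology ball is
found inside it. We need to know the tunnel numbers of the attaching circles,
and for this we use coordinates.

\begin{proposition}\label{prop:multiple}
The manifold $Z_p$ is obtained from a $0$-handle and a $1$-handle by attaching
two $2$-handles in succession, each along a knot of tunnel number at most one.
The level between the two $2$-handles is a lens space whose fundamental group
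has order~$p^2$. When $p=1$, the first $2$-handle cancels the $1$-handle.
\end{proposition}

\begin{proof}
Give $T=\R^2/\Z^2$ coordinates $(x,y)$, and give $T^3=T\times\partial D^2$
coordinates $(x,y,\theta)$. The fibers of the map
\[u=p\theta-x\colon T^3\to\R/\Z\]
are tori, whose first homology has the basis $(0,1,0)$, $(p,0,1)$. Glue by a
linear map that identifies $u$ with the projection
$F\times\partial D^2\to\partial D^2$, and identifies this basis with the two
vanishing cycles up to sign. The signs can be chosen to make the orientations
agree. A $\theta$-circle has degree $p$ under $u$, so the multiplicity is~$p$.

Thus $Z_p$ is obtained from $T\times D^2$ by attaching $2$-handles with framing
$-1$ along the straight circles
\[a=\{(0,t,0)\}\qquad\text{and}\qquad
c=\{(pt+\tfrac12,\tfrac12,t)\}\ ,\qquad t\in\R/\Z\ ,\]
which lie in the distinct fibers $u=0$ and $u=\frac12$.

Divide $T$ into an annulus $A$ and two squares $B$ and $C$:
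\begin{gather*}
A=\{\tfrac14\leq y\leq\tfrac34\}\ ,\\
B=\{|x|\leq\tfrac14,\ |y|\leq\tfrac14\}\ ,\qquad
C=\{\tfrac14\leq x\leq\tfrac34,\ |y|\leq\tfrac14\}\ .
\end{gather*}
Then $A\times D^2\cong S^1\times B^3$ is the union of a $0$-handle and a
$1$-handle. The piece $B\times D^2$ is a second $1$-handle, and $C\times D^2$
is a $2$-handle. The circles $a$ and $c$ are disjoint from $C\times D^2$, so we
may attach their handles first and attach $C\times D^2$ last.

The circle $a$ runs once over the $1$-handle $B\times D^2$, and so its handle
cancels $B\times D^2$. The cancellation affects $\partial(A\times D^2)$ only in
a small neighborhood of the feet of that $1$-handle and the arc
$a\cap(A\times\partial D^2)$. This neighborhood misses~$c$. We are left with
$A\times D^2$, a $2$-handle along $c$, and the $2$-handle $C\times D^2$.

The circle $c$ lies on the torus $\{y=\frac12\}$, which is a Heegaard torus of
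$\partial(A\times D^2)=S^1\times S^2$. Choose a spanning arc of the annulus
complementary to $c$ in this torus. The exterior of the union of $c$ and the
arc consists of two solid tori glued along a disk, and so is a handlebody.
(This is the familiar tunnel of a torus knot, as in~\cite{BRZ}.) The surgery on
$c$ reglues the two solid tori by a Dehn twist about~$c$. Their common meridian
is the $\theta$-circle, which meets $c$ in $p$ points of the same sign. So the
result is a lens space whose fundamental group has order~$p^2$. If $p=1$, then
$c$ meets a sphere $\{\mathrm{pt}\}\times S^2$ once, and its handle cancels the
remaining $1$-handle.

For the handle $C\times D^2$ we examine the belt circle, which is
\[K=\{(\tfrac12,0,t)\}\subset\partial Z_p\ .\]
The manifold $\partial Z_p$ is obtained from $T^3$ by $-1$-surgeries on $a$
and~$c$. The circle $a$ meets each fiber of the coordinate function $y$ once.
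The circles $c$ and $K$ are disjoint from $a$, and lie in the distinct fibers
$y=\frac12$ and $y=0$. By Lemma~\ref{lem:open_book}, $K$ has tunnel number at
most one.
\end{proof}

\section{The construction}
\label{sec:construction}

By a theorem of A.~Kas and B.~Moishezon (see~\cite{Moishezon}
and~\cite[Section~8.1]{GS}), a genus-$1$ Lefschetz fibration over $S^2$ with
$12n$ singular fibers, $n\geq1$, and with essential vanishing cycles has total
space diffeomorphic to~$E(n)$. The manifold $E(n)_{p,q}$ is obtained from it by
logarithmic transformations of multiplicities $p$ and $q$ on two regular
fibers. It is simply connected exactly when $p$ and $q$ are relatively prime.

\begin{theorem}\label{thm:main}
For all $n,p,q\geq1$, the elliptic surface $E(n)_{p,q}$ has a narrow
decomposition with one $1$-handle, $12n$ $2$-handles, and one $3$-handle. Each
level is $S^3$, $S^1\times S^2$, a lens space, or a torus bundle whose
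monodromy has trace between $-3$ and~$3$. The surface $E(n)$ has a narrow
decomposition with no $1$-handles and no $3$-handles.
\end{theorem}

We record two consequences before giving the proof.

\begin{corollary}\label{coro:exotic}
For each $n\geq1$, infinitely many pairwise nondiffeomorphic smooth manifolds
homeomorphic to $E(n)$ have narrow decompositions, and hence have width with
every entry at most~$3$.
\end{corollary}

\begin{proof}
When $p$ and $q$ are odd and relatively prime, $E(n)_{p,q}$ is homeomorphic to
$E(n)$. These manifolds represent infinitely many diffeomorphism types,
see~\cite{FM} and~\cite[Section~3.3]{GS}.
\end{proof}

\begin{corollary}\label{coro:complex}
Every simply connected compact complex surface that is not of general type has
a narrow decomposition.
\end{corollary}

\begin{proof}
By the classification of complex surfaces~\cite[Sections~3.3 and~3.4]{GS}, a
minimal model of the surface is diffeomorphic to $\CP$, $S^2\times S^2$,
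$\CP\#\CPbar$, or some $E(n)_{p,q}$. Blowing up is a connected sum with
$\CPbar$, and connected sums of manifolds with narrow decompositions have
narrow decompositions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the vectors $v_j$ of Proposition~\ref{prop:factorization}. By part~(a) of
that proposition they are the vanishing cycles of a Lefschetz fibration
$\pi\colon E(n)\to S^2$. Choose disks
\[\Delta_2\subset\Delta_3\subset\cdots\subset\Delta_{12n-2}\subset S^2\]
such that $\Delta_j$ is a regular neighborhood of the first $j$ vanishing
paths. The boundary of $\pi^{-1}(\Delta_j)$ is $M_{\phi_j}$. The manifold
$\pi^{-1}(\Delta_j)$ is obtained from $\pi^{-1}(\Delta_{j-1})$ by attaching a
$2$-handle along the curve $v_j$ in the reference fiber
of~$M_{\phi_{j-1}}$~\cite[Section~8.2]{GS}. For $3\leq j\leq12n-2$ this curve
has tunnel number at most one, by part~(b) and
Proposition~\ref{prop:fiber_curve}.

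Let $\Delta'$ be the closure of the complement of $\Delta_{12n-2}$. The
vanishing cycles over $\Delta_2$ are $v_1$ and $v_2$, and those over $\Delta'$
are $v_{12n-1}$ and $v_{12n}$. By part~(c), both $\pi^{-1}(\Delta_2)$ and
$\pi^{-1}(\Delta')$ are cusp neighborhoods. Perform the logarithmic
transformation of multiplicity $p$ in the first and the one of multiplicity $q$
in the second. This gives
\[E(n)_{p,q}=Z_p\ \cup\ (12n-4\ \ 2\text{-handles})\ \cup\ Z_q\ .\]
Use the decomposition of Proposition~\ref{prop:multiple} on $Z_p$, and the same
decomposition upside down on~$Z_q$. The tunnel number of a knot depends only on
its exterior, so it does not matter how $\partial Z_q$ is identified with the
last torus bundle.

We now have $12n$ $2$-handles, each attached along a knot of tunnel number at
most one. The levels are, in order, $S^3$, $S^1\times S^2$, a lens space, the
bundles $M_{\phi_2},\ldots,M_{\phi_{12n-2}}$, a lens space, $S^1\times S^2$,
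and~$S^3$. Each of the bundles is adjacent to a $2$-handle, and so has genus at
most~$2$. The traces were found in the proof of
Proposition~\ref{prop:factorization}. When $p=q=1$ both lens spaces are $S^3$,
and the $1$-handle and the $3$-handle cancel against the adjacent $2$-handles
by the last sentence of Proposition~\ref{prop:multiple}.
\end{proof}

\section{The $K3$ surface}
\label{sec:K3}

The choices in Section~\ref{sec:cycles} are easy to make explicit. We take
$\langle(a,b),(c,d)\rangle=ad-bc$ and $n=2$. The table lists the vanishing
cycles, together with the product $\phi_j$ at the end of each block.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c}
j & v_j & \text{last }\phi_j & \text{its trace}\\ \hline
1 & (1,0) &
\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right) & 2\\
2,\ldots,6 & (0,1) &
\left(\begin{smallmatrix}1&1\\-5&-4\end{smallmatrix}\right) & -3\\
7,\ldots,12 & (1,-2) &
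\left(\begin{smallmatrix}-17&-11\\31&20\end{smallmatrix}\right) & 3\\
13,\ldots,18 & (3,-5) &
\left(\begin{smallmatrix}127&79\\-209&-130\end{smallmatrix}\right) & -3\\
19,\ldots,23 & (8,-13) &
\left(\begin{smallmatrix}-713&-441\\1156&715\end{smallmatrix}\right) & 2\\
24 & (21,-34) &
\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right) & 2
\end{array}
\]
So the $K3$ surface $E(2)$ is built from a $0$-handle, twenty-two $2$-handles
attached along knots of tunnel number at most one, and a $4$-handle. The
twenty-one levels between the $2$-handles are torus bundles with traces
\[1,\,0,\,-1,\,-2,\,-3,\,-2,\,-1,\,0,\,1,\,2,\,3,\,2,\,1,\,0,\,-1,\,-2,\,-3,\,
-2,\,-1,\,0,\,1\ .\]

For the Dolgachev surfaces $E(1)_{p,q}$ one may use $(1,0)$, then $(0,1)$ five
times, then $(1,-2)$ five times, and finally $(3,-5)$. The nine torus bundles,
with traces $1,0,-1,-2,-3,-2,-1,0,1$, are the same for all $p$ and~$q$. Only
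the first two and the last two $2$-handles depend on the multiplicities.

\section{Lower bounds}
\label{sec:lower}

We now check that Theorem~\ref{thm:main} cannot be improved. In this section
$p$ and $q$ are relatively prime. When $n=1$ and $p$ or $q$ equals $1$, the
surface is $\CP\#9\CPbar$, which needs only knots of tunnel number zero. This
is the only exception.

\begin{proposition}\label{prop:width}
If $n\geq2$, or if $p,q\geq2$, then the width of $E(n)_{p,q}$ is not of the
form $\{1,\ldots,1\}$.
\end{proposition}

\begin{proof}
By~\cite[Theorem~3.11]{Aranda}, a closed simply connected manifold of width
$\{1,\ldots,1\}$ is a connected sum of closed-up linear plumbings of disk
bundles over spheres. It is therefore a connected sum of copies of $\CP$,
$\CPbar$, and $S^2\times S^2$~\cite{NW, OR}.

Such a sum has a metric of positive scalar curvature, so its Seiberg-Witten
invariants vanish when $b^+\geq2$. For $n\geq2$ the surface $E(n)_{p,q}$ is
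K\"ahler with $b^+=2n-1\geq3$, and has a nonzero invariant~\cite{Witten}. For
$n=1$, the only such sum with the right intersection form is $\CP\#9\CPbar$.
It is not diffeomorphic to $E(1)_{p,q}$ when $p,q\geq2$~\cite{FM}.
\end{proof}

For $n\geq2$ the genus of the levels is also least possible, whatever the
attaching circles may be. We use two standard vanishing theorems for a closed
$4$-manifold $X$ with $b^+(X)\geq2$. All of its Seiberg-Witten invariants are
zero in each of the following cases.
\begin{enumerate}
\item[(V1)] $X$ contains an embedded sphere of self-intersection $0$ that is
nonzero in $H_2(X;\Q)$~\cite{FSspheres}.
\item[(V2)] $X=X_-\cup_YX_+$, where $Y$ is connected and has positive scalar
curvature, $b^+(X_-)$ and $b^+(X_+)$ are both positive, and the coboundary
$H^1(Y;\Z)\to H^2(X;\Z)$ is zero~\cite{KM}.
\end{enumerate}

\begin{theorem}\label{thm:genus}
Let $n\geq2$. Among the handle decompositions of $E(n)_{p,q}$ with connected
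levels, the least possible value for the largest Heegaard genus of a level is
exactly~$2$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} achieves the value~$2$. Suppose that $X=E(n)_{p,q}$ has
a decomposition in which every level is $S^3$, a lens space, or
$S^1\times S^2$. All of these have positive scalar curvature. Let $Y$ be any
level, and write $X=X_-\cup_YX_+$.

The group $H_2(Y;\Z)$ is zero or is generated by a sphere, which has
self-intersection $0$ in~$X$. Since $X$ has a nonzero Seiberg-Witten invariant,
(V1) shows that $H_2(Y;\Q)\to H_2(X;\Q)$ is zero. As $H_2(X;\Z)$ is
torsion-free, the same is true with integer coefficients. By Poincar\'e
duality, the coboundary $H^1(Y;\Z)\to H^2(X;\Z)$ is zero, and so is the
Mayer-Vietoris map $H_2(X;\Q)\to H_1(Y;\Q)$. Thus $H_2(X;\Q)$ is spanned by the
images of $H_2(X_-;\Q)$ and $H_2(X_+;\Q)$. These are orthogonal, so
\[b^+(X)=b^+(X_-)+b^+(X_+)\ .\]
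As $Y$ runs through the levels, $b^+(X_-)$ goes from $0$ to $2n-1$, increasing
by at most $1$ with each handle. At some level, then, $b^+(X_-)=1$ and
$b^+(X_+)=2n-2>0$. This contradicts~(V2).
\end{proof}

The argument needs $b^+\geq2$. We do not know whether a Dolgachev surface can
have a decomposition all of whose levels have genus at most~$1$. By
Proposition~\ref{prop:width}, one of its $2$-handles would have to be attached
along a knot of positive tunnel number.

\section{Comparison with multisections}
\label{sec:multisections}

Two other structures are close to narrow decompositions. In a genus-$2$
multisection~\cite{IN}, the attaching circles are all cores for one Heegaard
surface, which is carried along from each level to the next. In a genus-$2$
horizontal decomposition of P.~Lisca and A.~Parma~\cite{LP}, they all lie on
parallel copies of one Heegaard surface. In a narrow decomposition, by
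contrast, a level between two $2$-handles receives one genus-$2$ splitting from
the handle below it and another from the handle above it, and nothing requires
the two to agree.

Our construction makes use of this freedom. D.~Cooper and
M.~Scharlemann~\cite{CS} showed that a torus bundle of genus $2$ whose
monodromy has trace of absolute value at least $4$ has only one genus-$2$
splitting up to isotopy, while for trace $\pm3$ there are two. The levels of
trace $\pm3$ are exactly those at which Lemma~\ref{lem:turn} changes the
vanishing cycle, and with it the open book that supplies the tunnels. For a
Dolgachev surface this happens just once. We have not been able to avoid that
one change, and we leave open whether a Dolgachev surface has a multisection,
or a horizontal decomposition, of genus~$2$.

\end{document}
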